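\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem*{theorem-intro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Oo}{\mathcal{O}}

\begin{document}

\title[Hopf orders in twists of group algebras]{Integral Hopf orders in twists of group algebras, without cocharacter computations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cuadra and Meir proved that certain twists of a group algebra $KG$ have a Hopf order over the ring of integers of $K$, and that this order is unique for a class of semidirect products $G=N\rtimes Q$. We give short, self-contained proofs of both theorems, under slightly weaker hypotheses. Existence is obtained without the structure theory of Lagrangian decompositions. For uniqueness, we replace the determination of the irreducible cocharacters, and the long calculation based on it, by one application of the antipode axiom: if a linear map preserves a Hopf order and acts on each summand $(KN)q$ as left multiplication by an element of $KN$, then these elements lie in the order.
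\end{abstract}
\maketitle

\section{Introduction}

The group ring $\mathbb{Z}G$ is the source of the integrality statements in the character theory of a finite group $G$. Hopf orders play the same role for semisimple Hopf algebras, when they exist. We first recall what is known about them for twists of group algebras.

\subsection{Hopf orders and twisting}
Larson \cite{L} showed that a complex semisimple Hopf algebra with a Hopf order over a number ring satisfies Kaplansky's sixth conjecture. Such an order need not exist. The first counterexamples were found by Cuadra and Meir \cite{CM1}, and others followed in \cite{CM2} and \cite{CCM}. All of them come from Movshev's construction \cite{Mv}, which deforms the coproduct of a group algebra by means of a $2$-cocycle on the character group of an abelian subgroup.

Positive results were obtained by Cuadra and Meir in \cite{CM}. That paper has two main theorems. The first constructs a Hopf order from a normal abelian subgroup. The second shows that, for certain semidirect products, there is no other.

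\subsection{Subject of this paper}
We reprove both theorems. The main simplification concerns uniqueness. The proof in \cite{CM} determines the irreducible cocharacters of the twisted Hopf algebra, using the double coset decomposition of Etingof and Gelaki \cite{EG} and projective representations of abelian groups. It then extracts an idempotent from two particular cocharacters by a calculation of several pages. We need neither part, and the only cocharacters we use are group-like elements.

The original proof of existence is already brief once the normal form of a non-degenerate cocycle is granted. There our gain is smaller: that normal form is no longer needed, and neither are the hypotheses that produce it.

\subsection{Results and method of proofs}
Let $K$ be a number field with ring of integers $R$. For a normal abelian subgroup $N$ of $G$, let $X$ be the $R$-subalgebra of $KG$ generated by $G$ and the primitive idempotents of $KN$. This is the order introduced in \cite{CM}. The first result (Theorem \ref{existence}) contains \cite[Theorem 4.2]{CM}.

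\begin{theorem-intro}
Let $M$ be an abelian subgroup of $G$, and $J$ the twist defined by a $2$-cocycle $\omega$ on $\widehat{M}$. Assume that $\omega$ is symmetric on the group of characters that are trivial on $M\cap N$. If $K$ is large enough, then $(KG)_J$ has a Hopf order over $R$. After a change of $\omega$ by a coboundary, $X$ is such an order and $J^{\pm1}\in X\otimes_R X$.
\end{theorem-intro}

The second result (Theorem \ref{uniqueness}) is \cite[Theorem 5.1]{CM}, with one hypothesis removed. Superscripts denote fixed points.

\begin{theorem-intro}
Let $G=N\rtimes Q$, with $N$ abelian and $KN$ split. Take abelian subgroups $L\leq N$ and $P\leq Q$ and an element $\tau\in Q$ such that:
\begin{enumerate}
\item[(i)] $P$ centralizes $L$, and $P\simeq L$;
\item[(ii)] the action of $Q$ on $N$ is faithful;
\item[(iii)] $N=L\times\tau L\tau^{-1}$;
\item[(iv)] $N^{\tau}$ is non-trivial;
\item[(v)] $\widehat{N}^{\sigma\tau}$ is trivial for all $\sigma\in P\setminus\{1\}$.
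\end{enumerate}
If $J$ is the twist attached to an isomorphism $P\to\widehat{L}$, then $X$ is the one and only Hopf order of $(KG)_J$ over $R$.
\end{theorem-intro}

The difficulty is to show that an arbitrary Hopf order $Y$ contains the idempotents of $KN$. We do not know in advance that $\tau\in Y$. We do know that some $y\in Y$ projects to $\tau$ in $KQ$. For a character $\theta$ of $Q$, the element
$$\sum y_{(1)}\,\theta(y_{(2)})\,S_J(y_{(3)})$$
of $Y$ turns out to depend only on this projection, and it belongs to $KN$. When $\theta$ counts fixed points on $\widehat{N}$, it equals $1+(d-1)u$, where $u$ is an idempotent and $d=|\widehat{N}^{\tau}|$. An orbit count shows that $d-1$ is prime to $|N|$, which puts $u$ in $Y$. Products of conjugates of such idempotents give all the primitive ones.

Several ingredients come from earlier work. The integrality of characters and the passage to a quotient Hopf algebra are used as in \cite{CM1}, and the twisting and untwisting of orders as in \cite{CM2}. Fixed points on $\widehat{N}$ are counted by a character in \cite{CM} too. The last step of our uniqueness proof is a dual form of the argument for \cite[Proposition 4.3]{CM}; compare also \cite[Proposition 2.1]{CM1}. The expression displayed above is familiar from the theory of Hopf algebra extensions, where it recovers the coaction of an extension \cite{AD,Ma}. Our contribution is to use it in place of the cocharacters.

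\subsection{Organization of the paper}
Section 2 contains the elementary facts that we need, and Section 3 the proof of existence. Section 4 establishes the key lemma, from which uniqueness is deduced in Section 5. In Section 6 we follow the argument through for $S_4$.

\section{Preliminaries}

\subsection{Conventions and notation}
Groups denoted by $G,M,N,Q$ are finite. We always assume that $K$ splits the group algebras of the abelian subgroups $M$ and $N$ under discussion. For such a group $B$, the primitive idempotents of $KB$ are
$$e^B_{\phi}=\frac{1}{|B|}\sum_{b\in B}\phi(b^{-1})b,\qquad \phi\in\widehat{B},$$
and $b=\sum_{\phi}\phi(b)e^B_{\phi}$. If $B$ is normal in $G$, we put $(g\phi)(b)=\phi(g^{-1}bg)$, so that $ge^B_{\phi}g^{-1}=e^B_{g\phi}$.

\subsection{Hopf orders}
Let $H$ be a finite-dimensional Hopf algebra over $K$. A \emph{lattice} in $H$ is a finitely generated $R$-submodule $Y$ that spans $H$. As $R$ is a Dedekind domain, $Y$ is projective. Hence $Y^{\star}=\{\varphi\in H^*:\varphi(Y)\subseteq R\}$ is a lattice in $H^*$ and $Y^{\star\star}=Y$. A \emph{Hopf order} is a lattice $Y$ that is a subring and satisfies $\Delta(Y)\subseteq Y\otimes_RY$, $\varepsilon(Y)\subseteq R$, and $S(Y)\subseteq Y$.

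The following is a form of \cite[Proposition 1.2]{CM1}.

\begin{lemma}\label{basic}
Let $Y$ be a lattice in $H$.
\begin{enumerate}
\item[(i)] If $Y$ is a subring, then every character of $H$ lies in $Y^{\star}$.
\item[(ii)] If $\Delta(Y)\subseteq Y\otimes_RY$, then $Y^{\star}$ is closed under the product of $H^*$, and $Y$ contains all group-like elements of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) An element of $Y$ is integral over $R$. In any representation its eigenvalues, and hence its trace, are algebraic integers.

(ii) The first claim is clear. For $g$ group-like, $\{\varphi(g):\varphi\in Y^{\star}\}$ is then a finitely generated $R$-submodule of $K$ closed under products. So it is contained in $R$, and $g\in Y^{\star\star}=Y$.
\end{proof}

\subsection{Twists of group algebras}\label{twists}
Let $M$ be an abelian subgroup of $G$ and $\omega:\widehat{M}\times\widehat{M}\to K^{\times}$ a normalized $2$-cocycle. The associated twist is
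$$J=\sum_{\phi,\psi\in\widehat{M}}\omega(\phi,\psi)\,e^M_{\phi}\otimes e^M_{\psi}.$$
The Hopf algebra $(KG)_J$ has the product and counit of $KG$, and
$$\Delta_J(h)=J\Delta(h)J^{-1},\qquad S_J(h)=US(h)U^{-1}.$$
Here $U$ and $U^{-1}$ are obtained by multiplying out $(\mathrm{id}\otimes S)(J)$ and $(S\otimes\mathrm{id})(J^{-1})$. These formulas have three standard consequences.
\begin{enumerate}
\item[(T1)] The elements of $M$ are group-like in $(KG)_J$.
\item[(T2)] A Hopf order $X$ of $KG$ with $J^{\pm1}\in X\otimes_RX$ is a Hopf order of $(KG)_J$.
\item[(T3)] Multiplying $\omega$ by the coboundary of $\kappa:\widehat{M}\to K^{\times}$ replaces $J$ by $J'=(v\otimes v)J\Delta(v)^{-1}$, where $v=\sum_{\phi}\kappa(\phi)e^M_{\phi}$. Conjugation by $v$ is then an isomorphism $(KG)_J\to(KG)_{J'}$.
\end{enumerate}

\section{Isotropic subgroups and existence of Hopf orders}

Let $N$ be a normal abelian subgroup of $G$. Put
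$$\Oo=\bigoplus_{\nu\in\widehat{N}}Re^N_{\nu},\qquad X=\sum_{g\in G}\Oo g.$$

\begin{lemma}\label{order}
$X$ is a Hopf order of $KG$.
\end{lemma}

\begin{proof}
The integral closures of $R$ in $KN$ and in $KN\otimes KN$ are $\Oo$ and $\Oo\otimes_R\Oo$. Algebra maps preserve integrality. So $\Oo$ is a Hopf order of $KN$, stable under conjugation by $G$, and the claim follows.
\end{proof}

Let $M$, $\omega$, and $J$ be as in Subsection \ref{twists}. Let $C\leq\widehat{M}$ consist of the characters that are trivial on $M\cap N$, and fix a transversal $T$ of $C$ in $\widehat{M}$ with $1\in T$. We call $\omega$ \emph{adapted} if its values are roots of unity and
$$\omega(\gamma\phi,\psi)=\omega(\phi,\psi)\qquad\text{for all }\gamma\in C\text{ and }\phi,\psi\in\widehat{M}.$$
Normalizations like the next one are standard; see, for instance, \cite{BG}.

\begin{lemma}\label{adapted}
If $\omega$ is symmetric on $C\times C$, then over a finite extension of $K$ it is cohomologous to an adapted cocycle.
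\end{lemma}

\begin{proof}
Let $\Gamma$ be the central extension of $\widehat{M}$ by the divisible group $\overline{K}{}^{\times}$ defined by $\omega$. The preimage of $C$ is abelian, so it splits: there is a homomorphic lift $\gamma\mapsto u_{\gamma}$ of $C$. By divisibility again, each $\phi\in T\setminus\{1\}$ has a lift $u_{\phi}$ of finite order. Define the remaining lifts by $u_{\gamma\phi}=u_{\gamma}u_{\phi}$. This identity then holds for all $\gamma\in C$ and $\phi\in\widehat{M}$, so the cocycle $\omega'(\phi,\psi)=u_{\phi}u_{\psi}u_{\phi\psi}^{-1}$ satisfies $\omega'(\gamma\phi,\psi)=\omega'(\phi,\psi)$.

Commutators in $\Gamma$ are roots of unity, so the elements of finite order form a subgroup. It contains every $u_{\phi}$, and thus the values of $\omega'$. Finally, $\omega$ and $\omega'$ differ by a coboundary that involves finitely many algebraic numbers.
\end{proof}

In the next statement, \emph{large enough} means that $\omega$ is cohomologous over $K$ to an adapted cocycle. Lemma \ref{adapted} shows that a finite extension achieves this.

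\begin{theorem}\label{existence}
Assume that $\omega$ is symmetric on $C\times C$ and that $K$ is large enough. Then $(KG)_J$ has a Hopf order over $R$. If $\omega$ is adapted, then $X$ is such an order and $J^{\pm1}\in X\otimes_RX$.
\end{theorem}

\begin{proof}
By (T3), we may take $\omega$ adapted. For $\phi\in T$, the map $\psi\mapsto\omega(\phi,\psi)\omega(\psi,\phi)^{-1}$ is a character of $\widehat{M}$, so it is evaluation at some $m_{\phi}\in M$. The sum $E_{\phi}=\sum_{\gamma\in C}e^M_{\gamma\phi}$ is an idempotent of $K(M\cap N)$, so it lies in $\Oo$. Since $\omega$ is constant on $C$-cosets in its first argument,
$$J=\sum_{\phi\in T}E_{\phi}\otimes\sum_{\psi\in\widehat{M}}\omega(\psi,\phi)\psi(m_{\phi})e^M_{\psi}
=\sum_{\phi,\psi\in T}\omega(\psi,\phi)\,E_{\phi}\otimes m_{\phi}E_{\psi}\ \in X\otimes_RX.$$
As $J$ has finite order, $J^{-1}$ is a power of $J$. Now apply Lemma \ref{order} and (T2).
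\end{proof}

\begin{remark}
In \cite[Theorem 4.2]{CM}, $\omega$ is non-degenerate, $\widehat{M}\simeq L\times\widehat{L}$ is a Lagrangian decomposition, and $N$ contains the copy of $L$ in $M\simeq\widehat{L}\times L$. The characters trivial on that copy form the Lagrangian factor $L$ of $\widehat{M}$. So $C$ lies in a Lagrangian, and $\omega$ is symmetric on it. Moreover, the representative $\omega((l,\lambda),(l',\lambda'))=\lambda(l')$ used there is adapted. Thus we recover that theorem with the same field and the same order.
\end{remark}

\section{Multipliers of a Hopf order}\label{multipliers}

From now on, $G=N\rtimes Q$ with $N$ abelian. We write $A=\widehat{N}$ additively and abbreviate $e^N_a$ to $e_a$. Let $L\leq N$ and $P\leq Q$ be commuting abelian subgroups, $M=LP$, and $f:P\to\widehat{L}$ an isomorphism. Define
$$s:A\to P,\qquad s(a)=f^{-1}(a|_L).$$
This is a surjective homomorphism, and $s(\sigma a)=s(a)$ for $\sigma\in P$ because $P$ centralizes $L$. The twist attached to $f$ in \cite[Section 5]{CM} is the one defined by the bicharacter $\omega(\phi,\psi)=\psi(f^{-1}(\phi|_L))$ of $\widehat{M}$. Summing over $\psi$ first, we get
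\begin{equation}\label{J}
J^{\pm1}=\sum_{\lambda\in\widehat{L}}e^L_{\lambda}\otimes f^{-1}(\lambda)^{\pm1}=\sum_{a\in A}e_a\otimes s(a)^{\pm1}.
\end{equation}

Put $H=(KG)_J$ and $H_q=(KN)q$, so that $H=\bigoplus_{q\in Q}H_q$. Let $\pi:H\to KQ$ be the algebra map induced by $G\to Q$. For $x\in H_q$ we have $\pi(x)=\varepsilon(x)q$ and $xe_b=e_{qb}x$. Also, $\Delta(x)\in H_q\otimes H_q$ and $(\mathrm{id}\otimes\pi)\Delta(x)=x\otimes q$. Conjugation by \eqref{J} therefore gives, for $x\in H_q$,
\begin{gather}
\Delta_J(x)\in H_q\otimes H,\label{left}\\
(\mathrm{id}\otimes\pi)\Delta_J(x)=\sum_{a\in A}e_ax\otimes s(a)\,q\,s(q^{-1}a)^{-1}.\label{right}
\end{gather}

Let $Y$ be a Hopf order of $H$. Since $(\pi\otimes\pi)(J)=1\otimes1$, the map $\pi$ respects coproducts. So $\pi(Y)$ is a lattice in $KQ$, a subring, and closed under the coproduct. By Lemma \ref{basic}(ii),
\begin{equation}\label{lift}
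Q\subseteq\pi(Y).
\end{equation}

The following lemma is the key to uniqueness.

\begin{lemma}\label{key}
Let $F:H\to H$ be a linear map with $F(Y)\subseteq Y$. Suppose that $F$ acts on each $H_q$ as left multiplication by some $z_q\in KN$. Then $z_q\in Y$ for all $q\in Q$.
\end{lemma}

\begin{proof}
With Sweedler's notation for $\Delta_J$, set $\widetilde{F}(h)=\sum F(h_{(1)})S_J(h_{(2)})$. Then $\widetilde{F}(Y)\subseteq Y$. For $x\in H_q$, \eqref{left} and the antipode axiom give
$$\widetilde{F}(x)=z_q\sum x_{(1)}S_J(x_{(2)})=\varepsilon(x)z_q.$$
Thus $\widetilde{F}$ is $\pi$ followed by the linear map $KQ\to KN$, $q\mapsto z_q$. By \eqref{lift}, $z_q\in\widetilde{F}(Y)$.
\end{proof}

We apply it to two maps. Let $\theta(q)=|A^q|$ be the permutation character of $Q$ on $A$.

\begin{proposition}\label{elements}
Let $Y$ be a Hopf order of $H$ and $q\in Q$.
\begin{enumerate}
\item[(i)] If $z\in Y\cap KN$, then $qzq^{-1}\in Y$.
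\item[(ii)] For every $\sigma\in P$, the order $Y$ contains
$$\sum_{a\in A}\theta\big(\sigma^{-1}s(a)\,q\,s(q^{-1}a)^{-1}\big)\,e_a.$$
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Take $F(h)=hz$. For $x\in H_q$ we have $xz=(qzq^{-1})x$.

(ii) The functional $\varphi(h)=\theta(\sigma^{-1}\pi(h))$ maps $Y$ into $R$, by \eqref{lift} and Lemma \ref{basic}(i) for $\pi(Y)$. So $F=(\mathrm{id}\otimes\varphi)\Delta_J$ preserves $Y$. By \eqref{right}, it acts on $H_q$ as left multiplication by the stated element.
\end{proof}

\section{Uniqueness of Hopf orders for semidirect products}

We keep the setting of Section \ref{multipliers}, which includes hypothesis (i) of the Introduction. The order $X$ has the $R$-basis $\{e_aq:a\in A,\ q\in Q\}$.

\begin{theorem}\label{uniqueness}
Assume that, for some $\tau\in Q$:
\begin{enumerate}
\item[(ii)] the action of $Q$ on $N$ is faithful;
\item[(iii)] $N=L\times\tau L\tau^{-1}$;
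\item[(iv)] $N^{\tau}\neq\{1\}$;
\item[(v)] $A^{\sigma\tau}=0$ for all $\sigma\in P\setminus\{1\}$.
\end{enumerate}
Then $X$ is the unique Hopf order of $(KG)_J$ over $R$.
\end{theorem}

Put $d=|A^{\tau}|$, and consider the homomorphism
$$t:A\to P,\qquad t(a)=s(a)\,s(\tau^{-1}a)^{-1}.$$
We first draw two conclusions from the hypotheses.

\begin{lemma}\label{groups}
Under the hypotheses of Theorem \ref{uniqueness}:
\begin{enumerate}
\item[(a)] $d-1$ is prime to $|N|$.
\item[(b)] The subgroup $W=\{a\in A: t(qa)=1\text{ for all }q\in Q\}$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (iii), $|N|=|P|^2$, so $|\ker s|=|P|$. By (iv), the endomorphism $\tau-1$ of $N$ has non-trivial kernel, hence non-trivial cokernel. So there is $a\in A^{\tau}$ of prime order $p$, and $p$ divides $d$. If $\sigma\in P$ fixes $a$, then so does $\sigma\tau$, and $\sigma=1$ by (v). The $|P|$ elements $\sigma a-a$, for $\sigma\in P$, are therefore distinct. They lie in $\ker s$, so they exhaust it, and they are killed by $p$. Hence $|P|$ and $|N|$ are powers of $p$.

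(b) The group $W$ is $Q$-stable. For $w\in W$ and $\sigma\in P$, we have $s(\tau^{-1}w)=s(w)=s(\sigma w)$. If this common value is $1$, then $w$ is trivial on $L$ and on $\tau L\tau^{-1}$, so $w=0$ by (iii). Thus $s$ is injective on $W$, and the same equalities show that $\tau$ and $P$ fix $W$ pointwise. Since $|P|^2=|N|>1$, (v) gives $W=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniqueness}]
By Lemma \ref{order}, \eqref{J}, and (T2), $X$ is a Hopf order of $H$. Let $Y$ be any Hopf order of $H$.

\smallskip
\emph{Step 1: $Y$ contains every $e_a$.} By (T1) and Lemma \ref{basic}(ii), $L$ and $P$ lie in $Y$. Proposition \ref{elements}(i) and (iii) then give $N\subseteq Y$. In particular, $|N|e_a\in Y$ for all $a$.

For $\sigma\in P$, put $u_{\sigma}=\sum_{t(a)=\sigma}e_a$. Since $\theta$ is a class function and $P$ is abelian, the element of Proposition \ref{elements}(ii) for $q=\tau$ is
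$$\sum_{a\in A}\theta\big(\sigma^{-1}t(a)\tau\big)e_a=1+(d-1)u_{\sigma},$$
where the equality comes from (v). So $Y$ contains both $(d-1)u_{\sigma}$ and $|N|u_{\sigma}$. By Lemma \ref{groups}(a), $u_{\sigma}\in Y$.

The conjugate $q^{-1}u_{\sigma}q$ is the sum of the $e_b$ with $t(qb)=\sigma$, and it lies in $Y$ by Proposition \ref{elements}(i). Using Lemma \ref{groups}(b), we obtain
$$e_a=\sum_{b\in a+W}e_b=\prod_{q\in Q}q^{-1}u_{t(qa)}q\ \in Y.$$

\smallskip
\emph{Step 2: $X\subseteq Y$.} By Step 1 and \eqref{J}, $J^{\pm1}\in Y\otimes_RY$. Hence $Y$ is closed under the untwisted coproduct $\Delta=J^{-1}\Delta_J(\cdot)J$. Lemma \ref{basic}(ii), applied to $KG$, shows that $G\subseteq Y$, and so $X\subseteq Y$. It also shows that $Y^{\star}$ is closed under the pointwise product of functions on $G$.

\smallskip
\emph{Step 3: $Y\subseteq X$.} Let $\chi$ be the character of $G$ on $KN$, where $N$ acts by multiplication and $Q$ by conjugation. By Step 1 and Lemma \ref{basic}(i), the functionals $\varphi_b(h)=\chi(e_bh)$, for $b\in A$, lie in $Y^{\star}$. Computing the trace in the basis $\{e_a\}$, we find that $\varphi_b(nq)$ is $b(n)$ if $qb=b$, and $0$ otherwise. By (ii), only $q=1$ fixes every $b$. So the pointwise product
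$$\varphi_a\prod_{b\in A}\varphi_b\,\varphi_{-b}\ \in Y^{\star}$$
sends $nq$ to $a(n)\delta_{q,1}$. Since $nq=\sum_b b(n)e_bq$, this functional reads off the coefficient of $e_a$ in the basis $\{e_bq\}$. Applying it to $yq^{-1}$, for $y\in Y$, shows that the coefficient of $e_aq$ in $y$ belongs to $R$. Therefore $Y\subseteq X$.
\end{proof}

\begin{remark}
In \cite[Theorem 5.1]{CM} it is also assumed that $A^{\tau}\cap A^{\sigma\tau\sigma^{-1}}=0$ for $\sigma\in P\setminus\{1\}$. We have not used this condition.
\end{remark}

\section{An example}

The results of \cite{CM} were motivated by a twist of $KS_4$ studied in \cite[Proposition 4.1]{CM2}. Write $S_4=N\rtimes S_3$, with $N$ the normal Klein four-group, and take
$$L=\langle(12)(34)\rangle,\qquad P=\langle(12)\rangle,\qquad\tau=(23).$$
The hypotheses of Theorem \ref{uniqueness} hold with $d=2$. The kernel of $t$ consists of the characters that agree on $(12)(34)$ and $(13)(24)$. Hence
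$$u_1=\tfrac12\big(1+(14)(23)\big),$$
and Proposition \ref{elements}(ii) says directly that $1+u_1$ lies in every Hopf order. By Proposition \ref{elements}(i), so does $\frac12(1+n)$ for each of the three involutions $n\in N$. These elements and their complements $\frac12(1-n)$ multiply to give the four primitive idempotents of $KN$.

\end{document}
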